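\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\deq}{\mathrel{\dot\approx}}
\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\infname}[1]{\textup{\textsc{#1}}}
\newcommand{\green}[2]{#1\langle #2\rangle}
\newcommand{\clo}[2]{#1\cdot#2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lambda-Free Higher-Order Superposition\\ without Inferences at Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To cope with nonmonotonic term orders, the superposition calculi of Bentkamp,
Blanchette, Cruanes, and Waldmann for $\lambda$-free higher-order logic either
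superpose at variables or purify clauses, and they restrict literal selection.
We prove refutational completeness without any of these measures, for the same
orders and for both the intensional and the extensional logic. Our redundancy
criterion is at least as strong as theirs except when the justification uses
certain clauses with a variable that occurs both applied and unapplied. Two
counterexamples show that such an exception is unavoidable. This proves both
halves of their conjecture on inferences at variables and answers their
question about selection. The completeness of their intensional nonpurifying
calculus is a special case of our theorem.
\end{abstract}

\section{Introduction}
\label{sec:intro}

First-order superposition \cite{BG94} never rewrites at a variable, and it lets
a prover select any negative literal. Both features matter in practice: a
variable unifies with almost every term of its type, and selection is one of
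the main ways to guide the search.

Bentkamp, Blanchette, Cruanes, and Waldmann \cite{BBCW21} carried superposition
over to $\lambda$-free higher-order logic, where functions can be partially
applied and variables can take arguments. Their main theorem states that four
calculi are refutationally complete for term orders under which
$\cst g \succ \cst f$ may coexist with $\cst f\;\cst a \succ \cst g\;\cst a$.
Such orders include the $\lambda$-free lexicographic path order (LPO)
\cite{BWW17} and the Knuth--Bendix order (KBO) with argument coefficients
\cite{BBWW17}. Two of the calculi superpose at some variables. The other two
purify clauses, renaming occurrences of a variable apart and linking them by
new literals. All four restrict selection.

The authors left open whether these measures are needed. They conjectured that
their intensional calculi, stripped of purification and of inferences at
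variables, remain complete if no clause is ever deleted but are incomplete
otherwise \cite[Section~3.2]{BBCW21}. They also suggested that a finer proof
might remove the selection restriction from the nonpurifying calculi
\cite[Section~3.1]{BBCW21}.

We show that none of the measures is needed. The calculus
(Section~\ref{sec:calculus}) has the three rules of standard superposition, with
the standard ban on inferences at variables, and an argument congruence rule. It
is refutationally complete for every term order admitted in \cite{BBCW21} and
every selection function (Section~\ref{sec:completeness}). For the extensional
logic, it suffices to add the extensionality axiom.

The result is stronger than the conjecture, because clauses may be deleted.
Every simplification allowed in \cite{BBCW21} remains available if the clauses
that justify it are \emph{safe}. These include all clauses in which no variable
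occurs both applied and unapplied. To use an unsafe clause just as freely, a
prover can \emph{mark} it. That clause and its descendants are then treated as
in the intensional nonpurifying calculus. Marking nothing gives the calculus
described above, and marking everything gives back the original completeness
theorem for the intensional nonpurifying calculus.

The best conceivable statement would keep the original redundancy criterion
without any proviso. It is false, for two independent reasons
(Section~\ref{sec:incompleteness}). Without inferences at variables,
demodulation and subsumption can prevent the refutation of six unit clauses.
Without the selection restriction, both nonpurifying calculi are incomplete,
even for a monotonic order. The two counterexamples correspond to the two
conditions in the definition of safety.

The proof builds a model only from instances whose variables have irreducible
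values. This idea comes from basic superposition \cite{BGLS95,NR95}. It has been
used in higher-order logic for optimistic $\lambda$-superposition
\cite{BBHW25}, a calculus whose requirements exclude all the orders considered
here (Section~\ref{sec:related}).

\section{Logic}
\label{sec:logic}

We work in the polymorphic clausal logic of \cite[Section~2]{BBCW21} and recall
what we need.

\subsection{Syntax}

Types are built from type variables and type constructors, which include $\to$
and a nullary constructor. Terms are built by type-correct application from
typed variables and from symbols, possibly with type arguments. The signature
has a symbol of type $\Pi\alpha.\,\alpha$, so every ground type has a ground
term. Substitutions act on type and term variables. Unifiable terms have a most
general unifier ($\mathrm{mgu}$).

Each term has a unique form $h\;t_1\dots t_n$, or $h\;\bar t$, where the
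\emph{head} $h$ is not an application and $t_1,\dots,t_n$ are the
\emph{arguments}. The \emph{green subterms} of a term are the term itself and
the green subterms of its arguments. The notation $\green{s}{u}$ singles out a
green subterm $u$ in a \emph{green context}. An occurrence of a variable is
\emph{unapplied} if it is a green subterm and \emph{applied} otherwise. Every
green subterm of an instance $s\sigma$ is either $u\sigma$ for a green subterm
$u$ of $s$ or a proper green subterm of $x\sigma$ for a variable $x$ of $s$.

A literal $s \deq t$ is an equation $s \eq t$ or a disequation $s \noteq t$. Its
two \emph{sides} are unordered and have the same type. A clause is a finite
multiset of literals, and $\bot$ is the empty one. A clause $C$ \emph{subsumes}
$D$ if $C\sigma \subseteq D$ for some $\sigma$, and it does so \emph{strictly}
if $D$ does not subsume $C$. Strict subsumption is well founded.

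\subsection{Semantics}

An interpretation consists of a collection of nonempty universes, an operation
on universes for each type constructor, a value for each symbol at each tuple of
universes for its type arguments, and an \emph{extension function}. The latter
maps each element of the universe for $U_1 \to U_2$ to a function from $U_1$ to
$U_2$, and it is used to evaluate applications. The interpretation is
\emph{extensional} if all these maps are injective. It is a \emph{model} of a
clause set if every clause is true under every valuation of the type and term
variables. Every model of the axiom
\[
x\;(\cst{diff}\;x\;y) \noteq y\;(\cst{diff}\;x\;y) \lor x \eq y
\tag{\infname{Ext}}
\]
with $x,y : \alpha \to \beta$ is extensional, because the first literal is false
whenever the values of $x$ and $y$ have the same extension.

\begin{lemma}
\label{lem:term-model}
Let $\equiv$ be an equivalence relation on the ground terms of each type such
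that $s \equiv s'$ and $u \equiv u'$ imply $s\;u \equiv s'\,u'$. If all ground
instances of the clauses in $N$ are true when $\eq$ is read as $\equiv$, then
$N$ has a model.
\end{lemma}
\begin{proof}
For each ground type $\tau$, let $U_\tau$ be the set of classes of ground terms
of type $\tau$. Let a type constructor $\kappa$ map $U_{\bar\tau}$ to
$U_{\kappa(\bar\tau)}$, interpret each ground instance of a symbol by its class,
and let the extension of $[s]$ be $[u] \mapsto [s\;u]$. Each ground term denotes
its own class. Hence evaluating a clause under a valuation amounts to evaluating
one of its ground instances.
\end{proof}

\section{The Calculus}
\label{sec:calculus}

\subsection{The Inference Rules}

As in \cite{BBCW21}, we fix a relation $\succ$ on terms that is stable under
grounding substitutions and that, on ground terms,
\begin{itemize}
\item is a well-founded strict total order;
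\item has the subterm property: $s\;t \succ s$ and $s\;t \succ t$;
\item is compatible with green contexts: $t' \succ t$ implies
  $\green{s}{t'} \succ \green{s}{t}$.
\end{itemize}
The order is \emph{monotonic} if moreover $s' \succ s$ implies
$s'\,t \succ s\;t$ on ground terms. We do not assume this. Literals $s \eq t$
and $s \noteq t$ are compared as the multisets $\{s,t\}$ and $\{s,s,t,t\}$, and
clauses as multisets of literals.

\begin{definition}[Safe clauses]
\label{def:safe}
A variable $x$ is \emph{mixed} in a clause $C$ if it occurs both applied and
unapplied in $C$. It is \emph{dominated} in $C$ if for every green subterm
$w = x\;\bar v$ of $C$ with $\bar v$ nonempty and every grounding substitution
$\theta$, the literal $w\theta \eq w\theta$ is smaller than some literal of
$C\theta$. The clause $C$ is \emph{safe} if every mixed variable $x$ satisfies
the following:
\begin{enumerate}
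\item[(S1)] $C(\theta[x \mapsto r]) \prec C\theta$ for all grounding
  substitutions $\theta$ and all ground terms $r \prec x\theta$ of the same type
  as $x\theta$;
\item[(S2)] $x$ is dominated in $C$.
\end{enumerate}
\end{definition}

Condition (S1) can fail only if the order is nonmonotonic. Condition (S2) can
fail only if some $x\;\bar v$ with $\bar v$ nonempty is a side of a positive
literal. A prover need not decide safety; any sufficient test will do.

A clause may carry a \emph{mark}, which has no logical meaning. The marked and
unmarked copies of a clause count as different clauses. Marks are optional, and
readers interested only in the calculus without inferences at variables can
ignore them.

A \emph{selection function} chooses some negative literals in each clause. On
unmarked clauses, the choice is arbitrary. In a marked clause, every variable
that occurs unapplied in a selected literal must be dominated. A literal $L$ of
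$C$ is (\emph{strictly}) \emph{eligible} for $\sigma$ if it is selected, or if
nothing is selected in $C$ and $L\sigma$ is (strictly) maximal in $C\sigma$.

Apart from the last condition on \infname{Sup}, the rules are those of
\cite[Section~3.1]{BBCW21}. Premises are renamed apart, and a conclusion is
marked exactly if one of its premises is. The rightmost premise is the
\emph{main} premise. The superposition rule is
\[
\frac{\overbrace{D' \lor t \eq t'}^{D} \qquad
      \overbrace{C' \lor \green{s}{u} \deq s'}^{C}}
     {(D' \lor C' \lor \green{s}{t'} \deq s')\sigma}\ \infname{Sup}
\]
with the following conditions:
\begin{enumerate}
\item $\sigma = \mathrm{mgu}(t,u)$;
\item $t\sigma \not\preceq t'\sigma$, $\green{s}{u}\sigma \not\preceq s'\sigma$,
  and $C\sigma \not\preceq D\sigma$;
\item $t \eq t'$ is strictly eligible for $\sigma$ in $D$;
\item $\green{s}{u} \deq s'$ is eligible for $\sigma$ in $C$, strictly so if it
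  is positive;
\item (\emph{variable condition}) $u$ is not a variable, or else $C$ is marked
  and some grounding substitution $\rho$ satisfies
  $t\sigma\rho \succ t'\sigma\rho$ and
  $C\sigma\rho \prec C\{u \mapsto t'\}\sigma\rho$.
\end{enumerate}
The other rules are
\[
\frac{C' \lor s \noteq s'}{C'\sigma}\ \infname{ERes}
\qquad\qquad
\frac{C' \lor s' \eq t' \lor s \eq t}
     {(C' \lor t \noteq t' \lor s \eq t')\sigma}\ \infname{EFact}
\]
\[
\frac{C' \lor s \eq s'}
     {C'\sigma \lor s\sigma\;\bar x \eq s'\sigma\;\bar x}\ \infname{ArgCong}
\]
In \infname{ERes} and \infname{EFact}, $\sigma = \mathrm{mgu}(s,s')$ and the last
literal of the premise is eligible for $\sigma$. In \infname{EFact}, also
$s\sigma \not\preceq t\sigma$. In \infname{ArgCong}, $\bar x$ is a nonempty tuple
of distinct fresh variables, $\sigma$ is the most general type substitution that
makes the conclusion well typed, and $s \eq s'$ is strictly eligible for
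$\sigma$. All four rules are sound, regardless of the variable, order, and
eligibility conditions \cite[Theorem~3.12]{BBCW21}.

\subsection{Rationale for the Approach}

Suppose that $\cst g \succ \cst f$ and $\cst f\;\cst a \succ \cst g\;\cst a$, and
that $\cst g \eq \cst f$ holds. The usual completeness proof dismisses the
instance $x \mapsto \cst g$ of a clause by passing to the smaller instance
$x \mapsto \cst f$. For the clause $\cst p\;(x\;\cst a)\;x \noteq \cst c$, the
second instance may be the larger one, and the induction breaks down.

We leave the first instance out of the induction altogether. Only when the
induction is finished do we show that equal functions agree on all arguments. At
that point, the omitted instances become true as well, and their position in the
order no longer matters. In return, an omitted instance must not be used to
justify a deletion. For safe and marked clauses, no instance has to be omitted.

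\subsection{The Redundancy Criterion}
\label{ssec:redundancy}

In this article, rewriting always takes place at green subterms. A \emph{rewrite
system} $R$ is a set of ground rules $l \to r$, with $l \succ r$ of the same
type, such that no left-hand side is reducible by another rule. Such a system
terminates and has no critical pairs, so normal forms are unique. We write
$s \equiv_R t$ if $s$ and $t$ have the same normal form. A ground clause is
\emph{true in $R$} if it is true when $\eq$ is read as $\equiv_R$. The relation
$\equiv_R$ is compatible with green contexts, but $s \equiv_R s'$ need not imply
$s\;u \equiv_R s'\,u$.

A \emph{closure} $\clo{C}{\theta}$ consists of a clause $C$ and a substitution
$\theta$ that grounds its variables, up to renaming. It is true or false
according to its \emph{ground clause} $C\theta$. The closures of a set are those
of its clauses. Write $C \sqsubset D$ if $C$ strictly subsumes $D$, or if the two
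subsume each other and only $C$ is marked. Let
$\clo{C}{\theta} \prec \clo{D}{\rho}$ if $C\theta \prec D\rho$, or if
$C\theta = D\rho$ and $C \sqsubset D$. This is a well-founded partial order. The
use of subsumption to break ties follows \cite{WTRB20}.

\begin{definition}[Normal and admissible closures]
A variable $x$ is \emph{inner} in $\clo{C}{\theta}$ if it has an unapplied
occurrence in $C$ other than as the side $x$ of a positive literal $x \eq t$
with $x\theta \succ t\theta$. It is \emph{$R$-normal} in $\clo{C}{\theta}$ if the
arguments of $x\theta$ are $R$-irreducible and, in case $x$ is inner, so is
$x\theta$ itself. The closure $\clo{C}{\theta}$ is
\begin{itemize}
\item \emph{$R$-normal} if $C$ is marked or all its term variables are
  $R$-normal;
\item \emph{$R$-admissible} if $C$ is marked, or $C$ is safe, or all its mixed
  variables are $R$-normal.
\end{itemize}
\end{definition}

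Normal closures are admissible. Both properties survive the removal of rules
from $R$.

A \emph{ground instance} of an inference with substitution $\sigma$ is given by a
grounding substitution $\theta = \sigma\rho$ such that the order and eligibility
conditions hold with $\theta$ in place of $\sigma$. Its premises are the closures
$\clo{C}{\theta}$ of the inference's premises $C$. Its conclusion is the closure
of the inference's conclusion with $\rho$. By stability, order and eligibility
conditions that hold for $\theta$ also hold for $\sigma$.

\begin{definition}[Redundancy]
\label{def:redundancy}
A clause set $N$ \emph{undercuts} a closure $\Gamma$ \emph{at} $R$ if some
$R$-admissible closure $\Delta \prec \Gamma$ of $N$ is false in $R$. Redundancy
w.r.t.\ $N$ is defined as follows, where $R$ ranges over all rewrite systems.
\begin{itemize}
\item A closure is \emph{redundant} if $N$ undercuts it at every $R$ for which it
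  is $R$-normal and false in $R$. A clause is redundant if all its closures are.
\item A ground instance of a \infname{Sup}, \infname{ERes}, or \infname{EFact}
  inference is redundant if one of its premises is redundant, or if $N$ undercuts
  its main premise at every $R$ for which all premises are $R$-normal and the
  main premise and the conclusion are false in $R$.
\item A ground instance of an \infname{ArgCong} inference with conclusion
  $\clo{E}{\rho}$ is redundant if for every $R$ for which $\clo{E}{\rho}$ is
  $R$-normal and false in $R$, some $R$-admissible closure $\clo{D}{\theta}$ of
  $N$ with $D\theta \preceq E\rho$ is false in $R$.
\item An inference is redundant if all its ground instances are.
\end{itemize}
\end{definition}

Whatever is redundant w.r.t.\ $N$ is redundant w.r.t.\ every superset of $N$. As
usual, an inference can be made redundant by performing it:

\begin{lemma}
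\label{lem:conclusion}
An inference is redundant w.r.t.\ $N$ if its conclusion belongs to $N$ or is
redundant w.r.t.\ $N$.
\end{lemma}
\begin{proof}
For \infname{ArgCong}, this is immediate. For the other rules, consider a ground
instance $\theta = \sigma\rho$ with $R$-normal premises. It suffices to show that
its conclusion is smaller than its main premise and $R$-normal.

For \infname{ERes}, the conclusion is clearly smaller. For \infname{EFact}, this
follows from $s\theta = s'\theta \succ t\theta \succeq t'\theta$. For
\infname{Sup}, let $L$ be the rewritten literal. We have
$(t \eq t')\theta \preceq L\theta$: if $L$ is negative, because $t\theta$ occurs
in $L\theta$; if $L$ is positive, because $L\theta$ is the greatest literal of
$C\theta \succ D\theta$. So the conclusion replaces $L\theta$ by smaller literals.

If a premise is marked, then so is the conclusion, which is therefore normal.
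Otherwise, write the inference's conclusion as $E\sigma$, where $E$ is the clause
displayed in the rule. A variable that is inner in $\clo{E}{\theta}$ is inner in
a premise. Indeed, the sides of positive literals that are moved, or whose
opposite side is rewritten, are $t'$ and $s'$ in \infname{Sup} and $t$ and $t'$
in \infname{EFact}, and under $\theta$ each is the smaller side of its literal.
The side $s$ in \infname{EFact} remains the greater side of a positive literal.
Thus all variables are $R$-normal in $\clo{E}{\theta}$.

Each occurrence of a variable $z$ in $E\sigma$ stems from a green subterm
$z\;\bar w$ of $x\sigma$, for a variable $x$ of $E$. The arguments of $z\rho$ are
proper green subterms of $x\theta$, hence irreducible. If the occurrence makes
$z$ inner in $\clo{E\sigma}{\rho}$, then either it is a proper green subterm of
$x\sigma$, or $z = x\sigma$ replaces an occurrence that makes $x$ inner in
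$\clo{E}{\theta}$. In both cases $z\rho$ is irreducible.
\end{proof}

We call the criterion of \cite[Section~3.4]{BBCW21} the \emph{original}
criterion. It relies on a first-order entailment between ground clauses in which
$\eq$ is a congruence only for green contexts. This entailment preserves truth
in every rewrite system. For the nonpurifying calculi and a clause set $M$, the
criterion has the following properties.
\begin{enumerate}
\item[(O1)] A clause is originally redundant if and only if each of its ground
  instances is entailed by smaller ground instances of $M$ or is an instance of
  a clause of $M$ that strictly subsumes the clause.
\item[(O2)] If a \infname{Sup}, \infname{ERes}, or \infname{EFact} inference is
  originally redundant, then in each of its ground instances, a premise is
  entailed by smaller ground instances of $M$, or the conclusion is entailed by
  ground instances of $M$ smaller than the main premise.
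\item[(O3)] If an \infname{ArgCong} inference is originally redundant, then the
  conclusion of each of its ground instances is a ground instance of $M$ or is
  entailed by smaller ones.
\item[(O4)] An inference is originally redundant if its conclusion belongs to $M$
  or is originally redundant.
\end{enumerate}
Properties (O1) and (O4) also hold for the purifying calculi when purification is
omitted.

\begin{lemma}
\label{lem:comparison}
Let $M \subseteq N$ consist of clauses that are safe or marked. Every clause or
inference that is originally redundant w.r.t.\ $M$ is redundant w.r.t.\ $N$.
\end{lemma}
\begin{proof}
All closures of $M$ are $R$-admissible for all $R$. If a ground clause is false
in $R$ and entailed by certain ground instances of $M$, then one of these is
false in $R$. Hence (O1), (O2), and (O3) imply the first three items of
Definition~\ref{def:redundancy}, respectively. The subsumption case of (O1) is
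covered by the order on closures.
\end{proof}

The next lemma describes the only way in which changing the value of a variable
can change the truth of a clause.

\begin{lemma}[Exchange lemma]
\label{lem:exchange}
Let $\clo{C}{\theta}$ be a closure, $x\theta = l$, and
$\theta' = \theta[x \mapsto r]$ for a ground term $r$. If $C\theta$ and
$C\theta'$ have different truth values in $R$, then there are a green subterm
$x\;\bar v$ of $C$ and a tuple $\bar n$ of $R$-irreducible terms, as long as
$\bar v$, such that
\[
l\;\bar n \not\equiv_R r\;\bar n, \qquad
l\;\bar n \preceq (x\;\bar v)\theta, \qquad
r\;\bar n \preceq (x\;\bar v)\theta'.
\]
\end{lemma}
\begin{proof}
Choose a green subterm $w = h\;\bar v$ of $C$ of least size with
$w\theta \not\equiv_R w\theta'$. The tuples $\bar v\theta$ and $\bar v\theta'$
have the same normal forms $\bar n$. So $w\theta$ rewrites to $h\theta\;\bar n$
and $w\theta'$ to $h\theta'\,\bar n$. These two terms are inequivalent, which
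forces $h = x$.
\end{proof}

\subsection{Simplification Rules}
\label{ssec:simplification}

By Lemma~\ref{lem:comparison}, nothing is lost on clause sets without mixed
variables. Every simplification of \cite[Section~3.5]{BBCW21} is also available
in general, after the unsafe clauses that justify it, possibly including its
result, have been replaced by their marked copies. This replacement is legitimate
because the marked copy makes the unmarked one redundant. The following
simplifications of a clause $C$ need no new marks, whether or not $C$ is safe.
The result, if any, inherits the mark of $C$.
\begin{itemize}
\item \emph{Deletion of tautologies} for the entailment above. They are never
  false in a rewrite system.
\item \emph{Deletion of duplicated literals and of literals $s \noteq s$.}
  Removing a literal preserves the normality and falsity of a closure.
\item \emph{Strict subsumption} by a clause $D$ with $D\sigma \subseteq C$, if $D$
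  is safe or marked, or if $C$ is unmarked and $\sigma$ maps the mixed variables
  of $D$ to variables. In the last case, $x\sigma$ is inner in $\clo{C}{\theta}$
  whenever a mixed variable $x$ is inner in $\clo{D}{\sigma\theta}$. So
  $\clo{D}{\sigma\theta}$ is admissible if $\clo{C}{\theta}$ is normal.
\item \emph{Demodulation} of a green subterm $t\sigma$ to $t'\sigma$, under the
  usual conditions $t\sigma \succ t'\sigma$ and $(t \eq t')\sigma \prec C$, if
  $t \eq t'$ is safe, $t$ is not a variable, and each variable of $t'$ occurs
  unapplied in $t$. Then each variable of $t'\sigma$ occurs in $t\sigma$, and
  each unapplied one is a proper green subterm of $t\sigma$. So the step
  preserves normality.
\end{itemize}

The last item covers every equation $t \eq t'$ with $t \succ t'$ whose left-hand
side is not a variable, contains all variables of $t'$, and applies none of them.
The right-hand side may apply variables freely. Such an equation is safe because
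$t'$ stays below $t$ in all instances, and decreasing a variable decreases $t$.

\subsection{Inferences at Applied Variables}

Superposing an \infname{ArgCong} conclusion into a term $x\;\bar v$ imitates an
inference at the variable $x$. This is the ``argument congruence explosion'' of
\cite[Section~3.2]{BBCW21}, which only the extensional calculi of that article
counteract. Our criterion removes many of these inferences in either logic. The
shape of the premises below is taken from \cite[Definition~3.2]{BBCW21}.

\begin{lemma}
\label{lem:explosion}
Consider a \infname{Sup} inference from an unmarked clause
$D = D' \lor e\;\bar y \eq e'\,\bar y$ into a green subterm $x\;\bar u$ of an
unmarked clause $C$. Here $\bar y$ is a nonempty tuple of distinct variables that
occur nowhere else in $D$, and $\bar u$ has the same length. Suppose that $e'$ is
not a variable and that $x$ is not the head of a side of a positive literal of
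$C$. Let $K = \{0\}$ if $x$ occurs unapplied in $C$. Otherwise, let $K$ be the set
of the numbers of arguments with which $x$ occurs in $C$. The inference is
redundant w.r.t.\ $N$ if for each $k \in K$,
\begin{enumerate}
\item[\textup{(a)}] the clause
  $D_k = D' \lor e\;z_1\dots z_k \eq e'\,z_1\dots z_k$, with fresh variables $z_i$
  and the most general typing, belongs to $N$ or is redundant w.r.t.\ $N$; and
\item[\textup{(b)}] $e\theta\;\bar w \succ e'\theta\;\bar w$ for all ground
  instances $\theta$ of the inference and all ground $k$-tuples $\bar w$ of the
  appropriate types.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a ground instance $\theta$ and a system $R$ for which the premises are
normal and the main premise and the conclusion are false. Then $D'\theta$ is
false. Let $l = x\theta = e\theta$ and $r = e'\theta$. By (a), $N$ undercuts
$\clo{C}{\theta}$ at $R$ if some $D_k$ with $k \in K$ has a false normal closure
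whose ground clause is smaller than $C\theta$.

If $x$ occurs unapplied, it is inner, so $l$ is irreducible. Since $l \succ r$,
the literal $l \eq r$ is false. The closure $\clo{D_0}{\theta}$ is normal, because
its only possible new unapplied variable occurrence is $e$, with value $l$. Also,
$D_0\theta \prec D\theta \prec C\theta$.

Otherwise, let $\theta' = \theta[x \mapsto r]$. By (b) and induction on terms, each
green subterm of $C$ that contains $x$ is smaller under $\theta'$ than under
$\theta$. So $C\theta' \prec C\theta$. As $x$ is not mixed and no other variable
becomes inner, $\clo{C}{\theta'}$ is admissible. Moreover, the arguments of $r$
play no role in what follows unless this closure is false; in that case it
undercuts $\clo{C}{\theta}$ as soon as $C \in N$, which we assume of the premises
throughout this lemma. If it is true, Lemma~\ref{lem:exchange} yields a false
clause $D'\theta \lor l\;\bar n \eq r\;\bar n$ with
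$r\;\bar n \prec l\;\bar n \preceq (x\;\bar v)\theta$. It is the ground clause of
a normal closure of some $D_k$. Its last literal is smaller than a literal of
$C\theta$, because $x\;\bar v$ is not a side of a positive literal. Its other
literals are smaller than the greatest literal of $D\theta \prec C\theta$.
\end{proof}

The lemma is meant to be applied, and is claimed, only for sets $N$ that contain
the premises. For monotonic orders, (b) always holds. If $D$ was derived from
$D_0$ by \infname{ArgCong}, the clauses in (a) are $D_0$ and its \infname{ArgCong}
conclusions. The completeness proof does not depend on this lemma.

\section{Refutational Completeness}
\label{sec:completeness}

\begin{definition}[Fair derivations]
A \emph{derivation} is a finite or infinite sequence $(N_i)_i$ of clause sets such
that every clause in $N_i \setminus N_{i+1}$ is redundant w.r.t.\ $N_{i+1}$. A
clause is \emph{persistent} if it belongs to all $N_i$ from some index on. The
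derivation is \emph{fair} if every inference from persistent clauses is redundant
w.r.t.\ $\bigcup_i N_i$.
\end{definition}

By Lemma~\ref{lem:conclusion}, a prover achieves fairness by eventually
performing every inference from persistent clauses. We fix a fair derivation, let
$N = \bigcup_i N_i$, and assume that $N$ contains no empty clause, marked or not.
We show that $N$ has a model in three steps:
\begin{enumerate}
\item We construct a rewrite system in the style of Bachmair and Ganzinger
  \cite{BG94}, letting only normal closures contribute rules.
\item We show that it makes all admissible closures true. This uses argument
  congruence only below the least counterexample.
\item We deduce that argument congruence holds everywhere and that all closures
  are true.
\end{enumerate}

\subsection{The Candidate Rewrite System}

Extend $\prec$ to a well-order $<$ on the closures of $N$, and adjoin a greatest
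element $\infty$. If $\clo{C}{\theta} < \clo{D}{\rho}$, then
$C\theta \preceq D\rho$. By recursion, let $R_\Gamma$ be the set of rules produced
by closures less than $\Gamma$. A closure $\Gamma = \clo{D}{\theta}$ is
\emph{productive}, and \emph{produces} $t\theta \to t'\theta$, if
\begin{enumerate}
\item[(P1)] $D = D' \lor t \eq t'$, where $t\theta \succ t'\theta$ and $t \eq t'$
  is strictly eligible for $\theta$;
\item[(P2)] $\Gamma$ is $R_\Gamma$-normal and false in $R_\Gamma$;
\item[(P3)] $t\theta$ is $R_\Gamma$-irreducible;
\item[(P4)] $D'\theta$ has no literal $t\theta \eq w$ with
  $w \equiv_{R_\Gamma} t'\theta$.
\end{enumerate}
The left-hand side of a rule is the greatest term of the ground clause that
produces it. With (P3), it follows that left-hand sides increase strictly and
that none is reducible by another rule. So each $R_\Gamma$ is a rewrite system.

\begin{lemma}
\label{lem:candidate}
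Let $\Gamma < \Delta \le \infty$.
\begin{enumerate}
\item[\textup{(a)}] If $\Gamma$ is true in $R_\Gamma$ or productive, then it is
  true in $R_\Delta$.
\item[\textup{(b)}] If $\Gamma = \clo{(D' \lor t \eq t')}{\theta}$ produces
  $t\theta \to t'\theta$, then $\Gamma$ is $R_\Delta$-normal and $D'\theta$ is
  false in $R_\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rule cannot take part in rewriting a term smaller than its left-hand side.

(a) True equations stay true, and a productive closure is made true by its own
rule. If $s \noteq s'$ is a literal of the ground clause of $\Gamma$, then each
rule $l \to r$ in $R_\Delta \setminus R_\Gamma$ satisfies
$(l \eq r) \succeq (s \noteq s')$. Hence $l \succ s$ and $l \succ s'$, and the
literal keeps its truth value.

(b) Terms smaller than $t\theta$ have the same normal forms in $R_\Gamma$ and
$R_\Delta$. By (P1), all terms of the ground clause are smaller than $t\theta$,
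except for occurrences of $t\theta$ as the greater side of a positive literal.
Thus the values of inner variables, and the arguments of the values of all
variables, are smaller than $t\theta$. So normality is preserved. A literal of
$D'\theta$ with both sides smaller than $t\theta$ stays false. A literal
$t\theta \eq w$ is equivalent in $R_\Delta$ to $t'\theta \eq w$, which is false
by (P4).
\end{proof}

A \emph{counterexample} is a closure $\Gamma$ of $N$ that is
$R_\Gamma$-admissible, false in $R_\Gamma$, and not productive. Let $\Gamma_*$ be
the least counterexample, or $\infty$ if there is none. Write $R_*$ for
$R_{\Gamma_*}$ and $\equiv$ for $\equiv_{R_*}$. For the rest of this section,
truth, reducibility, normality, and admissibility refer to $R_*$ unless another
system is named.

\begin{lemma}
\label{lem:minimality}
Let $\Delta \le \Gamma_*$.
\begin{enumerate}
\item[\textup{(a)}] Every $R_\Delta$-admissible closure $\Gamma < \Delta$ is true
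  in $R_\Delta$.
\item[\textup{(b)}] If $\Delta$ is a closure that is $R_\Delta$-normal and false
  in $R_\Delta$, then it is not redundant w.r.t.\ $N$, and its clause is
  persistent. In particular, this holds if $\Delta$ is productive.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The closure $\Gamma$ is also $R_\Gamma$-admissible, and it is not a
counterexample. So Lemma~\ref{lem:candidate}(a) applies.

(b) By (a), $N$ does not undercut $\Delta$ at $R_\Delta$. Hence neither $\Delta$
nor its clause is redundant w.r.t.\ $N$ or any $N_i$, and the clause is never
deleted.
\end{proof}

\begin{lemma}[Argument congruence]
\label{lem:argcong}
Let $l \to r$ be a rule of $R_*$, and let $\bar n$ be a tuple of irreducible
ground terms such that $l\;\bar n$ is well typed. Suppose that
$\Gamma_* = \infty$ or that $l\;\bar n \eq r\;\bar n$ is smaller than some literal
of the ground clause of $\Gamma_*$. Then $l\;\bar n \equiv r\;\bar n$.
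\end{lemma}
\begin{proof}
We may assume that $\bar n$ is nonempty. Let $\clo{(D' \lor t \eq t')}{\theta}$
produce the rule. Its clause is persistent by Lemma~\ref{lem:minimality}(b). By
(P1), an \infname{ArgCong} inference from this clause has a ground instance whose
conclusion $\Theta$ has the ground clause
$G = D'\theta \lor l\;\bar n \eq r\;\bar n$. The premise is normal by
Lemma~\ref{lem:candidate}(b). Adding arguments makes none of its variables inner,
and the fresh variables have irreducible values. Hence $\Theta$ is normal.

Assume that $l\;\bar n \not\equiv r\;\bar n$. Then $\Theta$ is false, by
Lemma~\ref{lem:candidate}(b). By fairness, $N$ has a false admissible closure
whose ground clause is at most $G$. By (P1) and the subterm property,
$l\;\bar n \eq r\;\bar n$ is the greatest literal of $G$. So this closure is less
than $\Gamma_*$, contradicting Lemma~\ref{lem:minimality}(a).
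\end{proof}

\subsection{The Least Counterexample}

\begin{lemma}
\label{lem:descent}
Suppose that $\Gamma_* = \clo{C}{\theta}$, where $C$ is safe or marked. Let
$l \to r$ be a rule of $R_*$, let $x\theta = l$, and let
$\theta' = \theta[x \mapsto r]$. If $C\theta' \prec C\theta$, then $x$ is not
dominated in $C$, and $l$ is not a proper green subterm of the greatest term of
$C\theta$.
\end{lemma}
\begin{proof}
The closure $\clo{C}{\theta'}$ is admissible, hence true by
Lemma~\ref{lem:minimality}(a). Take $x\;\bar v$ and $\bar n$ from
Lemma~\ref{lem:exchange}. The tuples are nonempty because $l \equiv r$. Let $G$ be
the greatest literal and $m$ the greatest term of $C\theta$. They also bound the
literals and terms of $C\theta'$. By Lemma~\ref{lem:argcong},
\[
(l\;\bar n \eq r\;\bar n) \succeq G. \tag{$*$}
\]
Let $w$ be the greater of $(x\;\bar v)\theta$ and $(x\;\bar v)\theta'$, so that
$l\;\bar n \preceq w$ and $r\;\bar n \preceq w$. If $x$ were dominated, we would
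have $(w \eq w) \prec G$, contradicting $(*)$.

Since $w \preceq m$, it also follows from $(*)$ that $m$ is $l\;\bar n$ or
$r\;\bar n$. Each proper green subterm of these two terms is smaller than $l$ or
irreducible. So it differs from $l$.
\end{proof}

\begin{lemma}
\label{lem:normal}
Suppose that $\Gamma_* = \clo{C}{\theta}$.
\begin{enumerate}
\item[\textup{(a)}] For each variable $x$ of $C$, the arguments of $x\theta$ are
  irreducible. If $x$ has no applied occurrence, $x\theta$ is irreducible.
\item[\textup{(b)}] The closure $\Gamma_*$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x$ is mixed and $C$ is neither safe nor marked, the claim follows from
admissibility. In the other cases, assume that it fails, and obtain $\theta'$ from
$\theta$ by performing the offending rewrite step in $x\theta$. This step takes
place at a green subterm of $C\theta$ for every occurrence of $x$. So $C\theta$
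rewrites to $C\theta'$, which is therefore false and smaller.

The closure $\clo{C}{\theta'}$ is admissible. This is clear if $C$ is safe or
marked. Otherwise, $x$ is not mixed, so the mixed variables keep their values.
None of them becomes inner, because $z\theta \succ t\theta$ implies
$z\theta' \succ t\theta'$ for $z \ne x$. We have a contradiction to
Lemma~\ref{lem:minimality}(a).

(b) We may assume that $C$ is unmarked. Variables that are not mixed are normal by
(a). If $C$ is unsafe, the mixed variables are normal by admissibility. Let $C$ be
safe and $x$ be mixed. If $x\theta$ were reducible, then by (a), $R_*$ would
contain a rule $x\theta \to r$. By (S1) and Lemma~\ref{lem:descent}, $x$ would not
be dominated, contradicting (S2).
\end{proof}

\begin{lemma}
\label{lem:no-counterexample}
There is no counterexample.
\end{lemma}
\begin{proof}
Assume that $\Gamma_* = \clo{C}{\theta}$. We will exhibit a ground instance of a
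\infname{Sup}, \infname{ERes}, or \infname{EFact} inference whose main premise is
$\Gamma_*$, whose other premise, if any, produces a rule of $R_*$, and whose
conclusion is false. This is impossible. By Lemmas~\ref{lem:candidate}(b)
and~\ref{lem:normal}(b), the premises are normal. By
Lemma~\ref{lem:minimality}(b), they are not redundant, and their clauses are
persistent. By fairness, $N$ then undercuts $\Gamma_*$ at $R_*$, contradicting
Lemma~\ref{lem:minimality}(a).

Since $C$ is not empty, it has a literal $L = (s \deq s')$ that is eligible for
$\theta$. We may assume that $s\theta \succeq s'\theta$.

\medskip\noindent
\textsc{Case 1:} $s\theta = s'\theta$. Since $L\theta$ is false, $L$ is negative.
So $\theta$ gives a ground instance of an \infname{ERes} inference with a false
conclusion.

\medskip\noindent
\textsc{Case 2:} $s\theta \succ s'\theta$, $L$ is positive, and $C$ has another
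literal $v \eq v'$ with $v\theta = s\theta$ and $v'\theta \equiv s'\theta$. Then
$\theta$ gives a ground instance of an \infname{EFact} inference. Its conclusion
replaces $L\theta$ by $s'\theta \noteq v'\theta$ and is false.

\medskip\noindent
\textsc{Case 3:} Neither case applies. Then $s\theta \succ s'\theta$, and if $L$ is
positive, it is strictly eligible for $\theta$. The term $s\theta$ is reducible. For
negative $L$, this follows from $s\theta \equiv s'\theta$. For positive $L$, the
closure $\Gamma_*$ would otherwise be productive.

Let $l \to r$ be a rule of $R_*$ that applies to $s\theta$. After renaming and
extending $\theta$, we may assume that it is produced by $\clo{D}{\theta}$, where
$D = D' \lor t \eq t'$, $t\theta = l$, and $t'\theta = r$. We have
$D\theta \preceq C\theta$, and in fact $D\theta \prec C\theta$, because $D\theta$
is true. By Lemma~\ref{lem:normal}(a), the occurrence of $l$ is not a proper green
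subterm of the value of a variable. So it is $u\theta$ for a green subterm $u$ of
$s$. All order and eligibility conditions of \infname{Sup} hold for $\theta$. The
ground conclusion is false, because $C\theta$ and $D'\theta$ are false and
$l \equiv r$.

It remains to check the variable condition. Suppose that $u$ is a variable $x$. By
Lemma~\ref{lem:normal}(a), $x$ also occurs applied. By the subterm property, $l$ is
then not the greatest term of $C\theta$. If $L$ is not selected, $s\theta$ is the
greatest term of $C\theta$. Hence $L$ is selected, or $x$ is a proper green subterm
of $s$ and $l$ is a proper green subterm of the greatest term. Either way, $x$ is
inner. Since $x\theta$ is reducible and $\Gamma_*$ is normal, $C$ must be marked. In
particular, $x$ is dominated if $L$ is selected.

Let $\theta' = \theta[x \mapsto r]$. Lemma~\ref{lem:descent} now excludes
$C\theta' \prec C\theta$. The two clauses are also distinct: if $l$ and $r$ differ
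in size, so do the clauses, and otherwise $C\theta'$ has fewer occurrences of the
subterm $l$. Thus $C\theta \prec C\theta'$, and the variable condition holds.
\end{proof}

\subsection{The Higher-Order Model}

\begin{lemma}
\label{lem:model}
The set $N$ has a model.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:no-counterexample}, $\Gamma_* = \infty$. We first show that
$s \equiv s'$ and $u \equiv u'$ imply $s\;u \equiv s'\,u'$. Arguments are green
subterms, so we may assume that $u = u'$ is irreducible. We may also assume that
$s$ rewrites to $s'$ in one step. If the step takes place in an argument of $s$, it
also rewrites $s\;u$ to $s'\,u$. Otherwise, $s \to s'$ is a rule, and
Lemma~\ref{lem:argcong} applies.

Now let $\clo{C}{\theta}$ be any closure of $N$. Obtain $\theta'$ from $\theta$ by
replacing the value of each term variable by its normal form. The closure
$\clo{C}{\theta'}$ is normal, hence true by Lemma~\ref{lem:minimality}(a). By the
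congruence just shown, $w\theta \equiv w\theta'$ for all terms $w$ of $C$. So
$C\theta$ is true, and Lemma~\ref{lem:term-model} yields a model.
\end{proof}

\begin{theorem}[Refutational completeness]
\label{thm:main}
Let $(N_i)_i$ be a fair derivation. Suppose that $N_0$ has no model, or that $N_0$
contains \textup{(\infname{Ext})} and has no extensional model. Then some $N_i$
contains the empty clause.
\end{theorem}
\begin{proof}
Otherwise, $N_0$ has a model by Lemma~\ref{lem:model}. If $N_0$ contains
(\infname{Ext}), this model is extensional.
\end{proof}

Static completeness is the case of a derivation with a single set. The two extreme
uses of marks give the following results.

\begin{corollary}
\label{cor:plain}
For every term order as in Section~\ref{sec:calculus} and every choice of selected
negative literals, the rules \infname{Sup}, \infname{ERes}, \infname{EFact}, and
\infname{ArgCong} are refutationally complete without purification and without
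superposition at variables. This remains true if clauses and inferences are
discarded according to Definition~\ref{def:redundancy}.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to derivations without marked clauses. No inference
introduces a mark.
\end{proof}

The case in which nothing is discarded is the first half of the conjecture of
Bentkamp et al.

\begin{corollary}[{\cite[Theorems 4.20 and 4.21]{BBCW21}}]
The intensional nonpurifying calculus is statically and dynamically refutationally
complete w.r.t.\ the original criterion.
\end{corollary}
\begin{proof}
Mark every clause. Our rules are then the rules of that calculus. Its selection
restriction says that a selected literal contains no green subterm $x\;\bar v$ if
$x\;\bar u$, with $\bar u \ne \bar v$, is a maximal term of the clause. So if $x$
occurs unapplied in a selected literal, no $x\;\bar u$ with $\bar u$ nonempty is
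maximal, and $x$ is dominated by stability. By Lemma~\ref{lem:comparison}, every fair
derivation for the original criterion is a fair derivation in our sense.
\end{proof}

\section{Incompleteness under the Original Criterion}
\label{sec:incompleteness}

Corollary~\ref{cor:plain} does not extend to the original criterion. Each of the two
freedoms it grants is incompatible with that criterion, even without the other. In
both proofs, we give an unsatisfiable set without $\bot$ from which all inferences
are originally redundant. The first theorem is the second half of the conjecture.

\begin{theorem}
\label{thm:variables}
Without purification and superposition at variables, the intensional calculi of
\cite{BBCW21} are incomplete w.r.t.\ the original criterion. This holds for unit
clauses without selection, for LPO as well as KBO with argument coefficients, and
even if the only simplifications are demodulation by ground equations, subsumption,
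and deletion of equations $s \eq s$.
\end{theorem}
\begin{proof}
Let $\kappa$, $\iota$, $o$ be distinct nullary type constructors. Let
$\cst a : \kappa$, $\cst c : o$, $\cst f, \cst g : \kappa \to \iota$, and
$\cst p : \iota \to \iota \to (\kappa \to \iota) \to o$. Consider the clauses
\begin{align*}
C_1 &:\ \cst g \eq \cst f &
C_4 &:\ \cst p\;(\cst g\;\cst a)\;(\cst f\;\cst a)\;\cst f
   \eq \cst p\;(\cst g\;\cst a)\;(\cst g\;\cst a)\;\cst g \\
C_2 &:\ \cst f\;y \eq \cst g\;y &
C_5 &:\ \cst p\;(\cst f\;\cst a)\;(\cst g\;\cst a)\;\cst f
   \eq \cst p\;(\cst g\;\cst a)\;(\cst g\;\cst a)\;\cst g \\
C_3 &:\ \cst p\;(x\;\cst a)\;(x\;\cst a)\;x \noteq \cst c &
C_6 &:\ \cst p\;(\cst g\;\cst a)\;(\cst g\;\cst a)\;\cst f \eq \cst c
\end{align*}
They are unsatisfiable, because $C_2$ and $C_6$ contradict
$C_3\{x \mapsto \cst f\}$.

Take a KBO in which $\cst g$ has weight $2$, all other symbols have weight $1$, the
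argument of $\cst f$ has coefficient $4$, and all other coefficients are $1$. Then
$\cst g \succ \cst f$, and $\cst f\;\cst a \succ \cst g\;\cst a$ with weights $5$ and
$3$. The sides of $C_4$ and of $C_5$ have weights $10$ and $9$. So $C_1$, $C_4$,
$C_5$, and $C_6$ are oriented from left to right.

There are no \infname{ERes} or \infname{EFact} inferences. The only
\infname{ArgCong} inference derives $C_2$ from $C_1$. The condition
$C\sigma \not\preceq D\sigma$ excludes the overlap of a side with its own copy. We go
through the other \infname{Sup} inferences by left premise.
\begin{itemize}
\item $C_1$: Outside $C_1$, the term $\cst g$ is a green subterm only of the smaller
  sides of $C_4$ and $C_5$. There is no inference.
\item $C_4$, $C_5$, $C_6$: Their left-hand sides are distinct ground terms, and none
  is an instance of a side of $C_3$. There is no inference.
\item $C_2$: The order forbids rewriting $\cst g\;\cst a$ to $\cst f\;\cst a$. In the
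  other direction, $C_2$ applies to the two occurrences of $x\;\cst a$ in $C_3$ and
  to $\cst f\;\cst a$ in $C_4$ and $C_5$.
\end{itemize}
The conclusions are
\begin{gather*}
\cst p\;(\cst g\;\cst a)\;(\cst f\;\cst a)\;\cst f \noteq \cst c
\qquad\qquad
\cst p\;(\cst f\;\cst a)\;(\cst g\;\cst a)\;\cst f \noteq \cst c \\
\cst p\;(\cst g\;\cst a)\;(\cst g\;\cst a)\;\cst f
  \eq \cst p\;(\cst g\;\cst a)\;(\cst g\;\cst a)\;\cst g
\end{gather*}
The first two are demodulated by $C_4$ and $C_5$, respectively, to
$C_3\{x \mapsto \cst g\}$, which $C_3$ subsumes. The third is demodulated by $C_1$ to
a trivial equation. In each case, the ground clauses used are smaller than the
conclusion. By (O1) and (O4), all inferences are originally redundant.

For the left-to-right LPO, let $\cst g$ abbreviate $\cst k\;(\cst f\;\cst b)$, where
$\cst b : \kappa$ and $\cst k : \iota \to \kappa \to \iota$, and use the precedence
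$\cst p > \cst f > \cst k > \cst a > \cst b > \cst c$. All the comparisons above still
hold. The only new overlap is between $\cst f\;y$ and $\cst f\;\cst b$, and it is
excluded because $\cst f\;\cst b \prec \cst g\;\cst b$.
\end{proof}

The second theorem shows that no refinement of the proof in \cite{BBCW21} can remove
the selection restriction.

\begin{theorem}
\label{thm:selection}
If arbitrary negative literals may be selected, both nonpurifying calculi of
\cite{BBCW21} are incomplete w.r.t.\ the original criterion, even for a monotonic KBO.
\end{theorem}
\begin{proof}
Let $\cst a : \kappa$, $\cst c : \iota$, and $\cst f, \cst g : \kappa \to \iota$. Take
a KBO with all weights $1$, no argument coefficients, and $\cst g > \cst f$. It is
monotonic, so the variable conditions of both calculi exclude all inferences at
variables. Select all negative literals, and consider
\[
C_1:\ \cst g \eq \cst f \qquad
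C_2:\ x \noteq \cst f \lor x\;y \eq \cst c \qquad
C_3:\ \cst f\;y \eq \cst c \qquad
C_4:\ \cst g\;\cst a \noteq \cst c
\]
Already $C_1$, $C_3$, and $C_4$ are unsatisfiable. There are no \infname{Sup} or
\infname{EFact} inferences. The only \infname{ERes} inference derives $C_3$ from $C_2$.
The only \infname{ArgCong} inference derives $\cst g\;y \eq \cst f\;y$ from $C_1$. Each
ground instance $\cst g\;u \eq \cst f\;u$ is entailed by the ground instances
\[
\cst g \eq \cst f \qquad\quad
\cst g \noteq \cst f \lor \cst g\;u \eq \cst c \qquad\quad
\cst f\;u \eq \cst c
\]
which are smaller, because $\cst g\;u \succ \cst f\;u \succ \cst c$ and
$\cst g\;u \succ \cst g$. By (O1) and (O4), this proves the claim for the intensional
calculus.

The extensional calculus also has the axiom (\infname{Ext}) and the rule
\infname{PosExt}, which strips common variable arguments from both sides of an eligible
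positive literal. Add (\infname{Ext}) and the clauses
\[
C_5:\ \cst c \noteq y\;(\cst{diff}\;\cst f\;y) \lor \cst f \eq y
\qquad\quad
C_6:\ x\;(\cst{diff}\;x\;\cst f) \noteq \cst c \lor x \eq \cst f
\]
The only eligible positive literals are still those of $C_1$ and $C_3$, so
\infname{PosExt} derives nothing new. In the added clauses, $\cst g$ unifies only with
variables. Superposing $C_3$ into (\infname{Ext}) yields $C_5$ and $C_6$. Superposing it
into $C_5$ or $C_6$ yields the tautology $\cst c \noteq \cst c \lor \cst f \eq \cst f$.
The only new \infname{ERes} inference derives the tautology $y \eq y$ from
(\infname{Ext}). Again, all inferences are originally redundant.
\end{proof}

In the first proof, the only unsafe clause is $C_3$, which satisfies (S2) but not (S1).
In the intensional part of the second proof, the only unsafe clause is $C_2$, which
satisfies (S1) but not (S2). If either condition were removed from
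Definition~\ref{def:safe}, Lemma~\ref{lem:comparison} would apply to the corresponding
set, and Theorem~\ref{thm:main} would fail. In both examples, the harmful step is
justified by the instance $x \mapsto \cst g$. Our criterion disregards this instance in
rewrite systems that contain $\cst g \to \cst f$.

\section{Discussion and Related Work}
\label{sec:related}

The logic, the inference rules, the use of green congruence to define redundancy, and
the use of \infname{ArgCong} to turn a rewrite system into a higher-order model are due
to Bentkamp et al.\ \cite{BBCW21}. They prove completeness on ground clauses and then
lift it with the saturation framework \cite{WTRB20}. This requires every ground
inference to be liftable or redundant, including those from instances that we leave out.
We argue directly on closures instead.

Irreducible instances, including the exception for a variable that is the greater side
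of an equation, come from basic and constrained superposition \cite{BGLS95,NR95}. Marking
is analogous to weakening the constraints of a simplifying clause in those calculi. Here,
irreducibility restricts only the mixed variables of unsafe clauses, which is why
first-order simplification is unaffected.

The closest later work is optimistic $\lambda$-superposition, by Bentkamp, Blanchette,
Hetzenberger, and Waldmann \cite{BBHW25}. It also bases the model construction and the
redundancy criterion on variable-irreducible instances, avoids ordinary superposition
into variables, and singles out instances that can be trusted in simplifications. It
covers full extensional higher-order logic, using constraints and a rule that simulates
rewriting below applied variables. It does not apply to the intensional logic. Its orders
must satisfy $u \succ u\;\cst{diff}(s,t)$ \cite{BBH25}, which contradicts the subterm
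property of the orders considered here. The $\lambda$-superposition calculus \cite{BBT21}
and combinatory superposition \cite{BR20} descend from the two nonpurifying calculi. We
have not investigated whether our results carry over to them.

Bofill, Godoy, Nieuwenhuis, and Rubio \cite{BGNR99} and Bofill and Rubio \cite{BR13}
handle orders with no monotonicity at all, but for ordered paramodulation, which also
rewrites the smaller sides of equations. Our counterexamples resemble Waldmann's
counterexample for destructive equality resolution \cite{Wal24}, where a needed clause is
likewise made redundant by an instance of a clause from which no progress is possible.

Some questions remain. The set in Theorem~\ref{thm:variables} is not exhaustively
simplified, and the proof uses both demodulation and subsumption. We do not know whether
unrestricted subsumption alone, or a strategy that always demodulates exhaustively,
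preserves completeness without marks. For the extensional logic, our calculus needs
neither \infname{PosExt} nor inferences at variables. However, despite
Lemma~\ref{lem:explosion}, it may perform inferences at applied variables that the
extensional calculi of \cite{BBCW21} omit, so it does not contain them as special cases.
Finally, we have not evaluated the calculus empirically.

\section{Conclusion}

Superposition for $\lambda$-free higher-order logic is refutationally complete with
nonmonotonic orders, the first-order variable condition, and arbitrary selection. In the
intensional nonpurifying calculus, inferences at variables and the selection restriction
are needed only because unsafe clauses may justify redundancy, and under the original
criterion both are indeed necessary. A prover can therefore confine them to the unsafe
clauses it chooses to use in that way and to their descendants.

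\begin{thebibliography}{BBCW21}

\bibitem[BBCW21]{BBCW21}
Alexander Bentkamp, Jasmin Blanchette, Simon Cruanes, and Uwe Waldmann.
Superposition for lambda-free higher-order logic.
\emph{Log. Meth. Comput. Sci.}, 17(2):1:1--1:38, 2021.

\bibitem[BBH25]{BBH25}
Alexander Bentkamp, Jasmin Blanchette, and Matthias Hetzenberger.
Term orders for optimistic lambda-superposition.
arXiv:2510.18452, 2025.

\bibitem[BBHW25]{BBHW25}
Alexander Bentkamp, Jasmin Blanchette, Matthias Hetzenberger, and Uwe Waldmann.
Optimistic higher-order superposition.
arXiv:2510.18429, 2025.

\bibitem[BBT$^+$21]{BBT21}
Alexander Bentkamp, Jasmin Blanchette, Sophie Tourret, Petar Vukmirovi\'c, and Uwe
Waldmann.
Superposition with lambdas.
\emph{J. Autom. Reason.}, 65(7):893--940, 2021.

\bibitem[BBWW17]{BBWW17}
Heiko Becker, Jasmin Christian Blanchette, Uwe Waldmann, and Daniel Wand.
A transfinite Knuth--Bendix order for lambda-free higher-order terms.
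In \emph{CADE-26}, volume 10395 of \emph{LNCS}, pages 432--453. Springer, 2017.

\bibitem[BG94]{BG94}
Leo Bachmair and Harald Ganzinger.
Rewrite-based equational theorem proving with selection and simplification.
\emph{J. Log. Comput.}, 4(3):217--247, 1994.

\bibitem[BGLS95]{BGLS95}
Leo Bachmair, Harald Ganzinger, Christopher Lynch, and Wayne Snyder.
Basic paramodulation.
\emph{Inf. Comput.}, 121(2):172--192, 1995.

\bibitem[BGNR99]{BGNR99}
Miquel Bofill, Guillem Godoy, Robert Nieuwenhuis, and Albert Rubio.
Paramodulation with non-monotonic orderings.
In \emph{LICS '99}. IEEE, 1999.

\bibitem[BR13]{BR13}
Miquel Bofill and Albert Rubio.
Paramodulation with non-monotonic orderings and simplification.
\emph{J. Autom. Reason.}, 50(1):51--98, 2013.

\bibitem[BR20]{BR20}
Ahmed Bhayat and Giles Reger.
A combinator-based superposition calculus for higher-order logic.
In \emph{IJCAR 2020, Part I}, volume 12166 of \emph{LNCS}, pages 278--296. Springer, 2020.

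\bibitem[BWW17]{BWW17}
Jasmin Christian Blanchette, Uwe Waldmann, and Daniel Wand.
A lambda-free higher-order recursive path order.
In \emph{FoSSaCS 2017}, volume 10203 of \emph{LNCS}, pages 461--479. Springer, 2017.

\bibitem[NR95]{NR95}
Robert Nieuwenhuis and Albert Rubio.
Theorem proving with ordering and equality constrained clauses.
\emph{J. Symb. Comput.}, 19(4):321--351, 1995.

\bibitem[Wal24]{Wal24}
Uwe Waldmann.
On the (in-)completeness of destructive equality resolution in the superposition calculus.
In \emph{IJCAR 2024}. Springer, 2024. Extended version: arXiv:2405.03367.

\bibitem[WTRB20]{WTRB20}
Uwe Waldmann, Sophie Tourret, Simon Robillard, and Jasmin Blanchette.
A comprehensive framework for saturation theorem proving.
In \emph{IJCAR 2020, Part I}, volume 12166 of \emph{LNCS}, pages 316--334. Springer, 2020.

\end{thebibliography}
\end{document}
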